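\documentclass{amsart}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\vartheta}
\newcommand{\indo}{\mathcal{I}_\psi}
\newcommand{\ele}{\mathcal{L}_\psi}
\newcommand{\rad}{\mathcal{R}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\intt}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
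\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and isoperimetry in Gaussian balls]{Stable free boundary surfaces for radial log-concave weights and the solution of the partitioning problem in Gaussian balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the partitioning problem for the Gaussian weight in any round ball $B\subset\rrn$, $n\geq 2$, centered at the origin. For each volume there is exactly one isoperimetric region up to rotations. The regions with less than half of the total volume are convex, and their interior boundaries foliate a half-ball. For $n=2$ and any radial log-concave weight we prove that a stable embedded free boundary surface in $B$ is a disk of revolution, with no assumption on its topology. It follows that a surface in a three-dimensional Gaussian ball is stable if and only if it is isoperimetric. We also show that, outside a Gaussian ball, the half-spaces through the origin are the only minimizers of their volume.
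\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{partitioning problem} in a domain of $\rrn$ asks for the cheapest way of cutting off a piece of prescribed volume, when only the area of the cut is paid. In a round ball $B$ the optimal cuts are the equatorial disks and the spherical caps orthogonal to $\ptl B$, by results of Burago and Maz'ya~\cite{burago-mazya} and of Bokowski and Sperner~\cite{bokowski-sperner}. So, each volume has a single minimizer up to rotations, and the minimizers can be arranged in a nested family.

It took much longer to show that these cuts are the only \emph{stable} ones, that is, the only second order minima of the area under the volume constraint. Ros and Vergasta~\cite{ros-vergasta} settled the case of surfaces of genus zero in $\rr^3$. Positive genus was excluded two decades later by Nunes~\cite{nunes} and Barbosa~\cite{barbosa}, and Wang and Xia~\cite{wang-xia} obtained the classification for all dimensions and contact angles.

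Both questions make sense when volume and area are weighted by a radial function $e^\psi$. The basic example is the \emph{Gaussian ball}, a ball about $0$ with the weight $e^{-|p|^2/2}$. As its radius varies it interpolates between the unweighted ball and Gauss space, where the minimizers are half-spaces by the theorem of Borell~\cite{borell} and Sudakov and Tsirel'son~\cite{sudakov}. The variational theory for weighted free boundary hypersurfaces was developed by Castro and Rosales~\cite{castro-rosales} and by Li and Xiong~\cite{li-xiong}. For stability in Gauss space see McGonagle and Ross~\cite{mcgonagle-ross}, and for recent rigidity results with other radial weights see \cite{bai-xia,bai-xia2,johne-silini}.

Our starting point is the work of Rosales~\cite{rosales}. He proved that the interior boundary of a minimizer in a Gaussian ball is a smooth disk of revolution. For radial log-concave weights in a ball of $\rr^3$ he reached the same conclusion for stable surfaces \emph{of genus zero}. He also observed that the only totally umbilical critical points in a Gaussian ball are the equatorial disks. Thus the other minimizers are not explicit, and his results leave undecided how many there are, what shape they have, and whether other stable surfaces exist. We answer these questions. In Theorem~\ref{th:main} we prove the following:
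\begin{quotation}
``\emph{In a Gaussian ball of $\rrn$, $n\geq 2$, there is exactly one isoperimetric region of each volume, up to rotations. The minimizers with less than half of the volume are convex, and those with a common axis have interior boundaries that foliate a half-ball. Every stable hypersurface of revolution bounds a minimizer}''.
\end{quotation}
The generating curves of these hypersurfaces are singled out by the initial value problem \eqref{eq:ode}. In Theorem~\ref{th:disk} we remove the hypothesis on the genus in the free boundary case:
\begin{quotation}
``\emph{In a ball of $\rr^3$ with any radial log-concave weight, a stable embedded free boundary surface is a disk of revolution}''.
\end{quotation}
Together, the two statements give the Gaussian counterpart of the theorem of Ros, Vergasta, Nunes and Barbosa:
\begin{quotation}
``\emph{In a Gaussian ball of $\rr^3$, an embedded surface is stable if and only if it bounds an isoperimetric region}''.
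\end{quotation}

Let us describe the proofs. For constant weight, Nunes~\cite{nunes} noticed that the index form of a stable hypersurface is non-negative on \emph{all} functions vanishing on the boundary, regardless of their mean. Barbosa~\cite{barbosa} used this property to show that the hypersurface is star-shaped. We follow their strategy, although the property itself is false for general weights: it fails for an equatorial disk in a large Gaussian ball. In Proposition~\ref{prop:dirichlet} we show that the failure is bounded by the largest eigenvalue of $-\nabla^2\psi$. On the other hand, the support function solves a Jacobi equation with the extra potential $-\psi''-\psi'/r$, which is the \emph{sum} of the radial and tangential eigenvalues of $-\nabla^2\psi$. The sum dominates the maximum, and this forces a stable hypersurface to be flat or a radial graph. In $\rr^3$ its genus is then zero, and the theorem of Rosales applies.

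The uniqueness of minimizers is a problem about ordinary differential equations. A hypersurface of revolution with constant Gaussian mean curvature $\la$, which leaves the axis at a distance $s\in(0,\la)$ from the origin, meets a certain sphere of radius $\rad(s,\la)$ orthogonally. We must show that $\rad$ is monotone in $s$, and that the enclosed volume is monotone along the level curves of $\rad$. The first integral of the unweighted equation is not available. As in the uniqueness theory for ground states of Coffman~\cite{coffman} and Kwong~\cite{kwong}, we study the variation with respect to the initial data, and the difficulty is that this variation may change sign. We overcome it by using $|p|^2/2$ as independent variable, and by taking as unknowns the Euclidean mean curvature $H$ and the quotient $\ka_2/H$, where $\ka_2$ is the principal curvature along the parallels. In these variables the linearized system becomes cooperative, after changing the sign of the second unknown. This rests on a pointwise inequality along the generating curves (Lemma~\ref{lem:key}), which is the key step of the argument.

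Finally, Rosales asked in \cite[Rem.~4.7~(ii)]{rosales} whether the half-spaces through $0$ minimize the Gaussian perimeter \emph{outside} a ball about $0$. In Theorem~\ref{th:exterior} we prove that they do, and that no other set with their volume does.

The paper has four more sections. Section~\ref{sec:prelimi} gathers the variational formulas and the results that we take from \cite{rosales}. Section~\ref{sec:stable} deals with stable hypersurfaces for radial log-concave weights. In Section~\ref{sec:disks} we construct the free boundary disks of a Gaussian ball and prove that they are nested. The partitioning problems are solved in Section~\ref{sec:isop}.

\section{Preliminaries}
\label{sec:prelimi}

Throughout the paper $n\geq 2$, and $B\subset\rrn$ is the open Euclidean ball of radius $R$ about $0$. The weight $e^\psi$ is smooth on $\overline{B}$ and only depends on $r:=|p|$. We denote by $V_\psi$, $A_\psi$ and $L_\psi$ the weighted Hausdorff measures of dimensions $n+1$, $n$ and $n-1$, and by $da_\psi$ and $dl_\psi$ the last two elements of measure. The weighted perimeter of a set $E$ relative to an open set $\Om$ is $P_\psi(E,\Om)$. A set $E\subset\Om$ is an \emph{isoperimetric region}, or a \emph{minimizer}, if it has the least relative perimeter among the subsets of $\Om$ with its weighted volume.

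The Bakry-\'Emery-Ricci tensor is $\ric_\psi:=-\nabla^2\psi$. Its eigenvalues are $-\psi''$ and $-\psi'/r$. We set
\begin{equation}
\label{eq:muc}
\mu:=\max\{-\psi'',-\psi'/r\},\qquad c:=-\psi''-\psi'/r.
\end{equation}
The weight is \emph{log-concave} if $\ric_\psi\geq 0$, and then $0\leq\mu\leq c$. For the Gaussian weight $\psi=-r^2/2$, so that $\mu=1$ and $c=2$.

\subsection{Stationary and stable hypersurfaces}
By a \emph{hypersurface in $B$} we mean a compact, smooth, embedded hypersurface $\Sg\subset\overline{B}$ with $\ptl\Sg=\Sg\cap\ptl B$, possibly empty. It separates an open set $E\subset B$ from $B\setminus\overline{E}$. We write $\intt(\Sg):=\Sg\setminus\ptl\Sg$. Let $N$ be the unit normal pointing into $E$, $\sg$ the second fundamental form, and $H:=-\divv_\Sg N$ the \emph{sum} of the principal curvatures. The \emph{support function} and the \emph{weighted mean curvature} are
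\[
h:=\escpr{p,N},\qquad H_\psi:=H-\escpr{\nabla\psi,N}.
\]

We refer to \cite[Sect.~3]{castro-rosales} and \cite[Sect.~3.1]{rosales} for the next facts. The hypersurface is \emph{stationary}, i.e., critical for $A_\psi$ under the deformations of $B$ that preserve $V_\psi(E)$, if and only if $H_\psi$ is a constant $\la$ and $\Sg$ meets $\ptl B$ orthogonally. The last condition means that $h=0$ along $\ptl\Sg$. Replacing $E$ with $B\setminus\overline{E}$ changes the signs of $N$, $h$ and $\la$. A stationary hypersurface is \emph{stable} if the \emph{index form}
\[
\indo(u,v):=\int_\Sg\big\{\escpr{\nabla_\Sg u,\nabla_\Sg v}-(\ric_\psi(N,N)+|\sg|^2)\,uv\big\}\,da_\psi-\frac{1}{R}\int_{\ptl\Sg}uv\,dl_\psi
\]
satisfies $\indo(u,u)\geq 0$ whenever $u\in H^1(\Sg)$ and $\int_\Sg u\,da_\psi=0$. For $v$ smooth we have
\begin{equation}
\label{eq:green}
\indo(u,v)=-\int_\Sg u\,\ele v\,da_\psi-\int_{\ptl\Sg}u\Big(\frac{\ptl v}{\ptl\nu}+\frac{v}{R}\Big)\,dl_\psi,
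\end{equation}
where $\nu$ is the inner conormal and
\[
\ele v:=\Delta_\Sg v+\escpr{\nabla_\Sg\psi,\nabla_\Sg v}+(\ric_\psi(N,N)+|\sg|^2)\,v.
\]
When $H_\psi$ is constant, $\ele v$ is the derivative of $H_\psi$ along any deformation with normal velocity $v$.

\begin{lemma}
\label{lem:identities}
Suppose that $H_\psi=\la$, and let $N_e:=\escpr{N,e}$ for $e\in\rrn$. Then
\[
\ele N_e=\ric_\psi(N,e),\qquad \ele h=c\,h-\la.
\]
\end{lemma}

\begin{proof}
The translations $p\mapsto p+te$ preserve $H$ and $N$, so the derivative of $H_\psi$ is $-\nabla^2\psi(e,N)$. The dilations $p\mapsto(1+t)p$ preserve $N$ and divide $H$ by $1+t$. Hence
\[
\ele h=-H-\nabla^2\psi(p,N)=-\la-(\psi'/r)\,h-\psi''h.\qedhere
\]
\end{proof}

\subsection{Known results for radial weights}
The following statements are particular cases of Lemma~3.3 and Theorems~3.8, 3.9 and 4.5 in \cite{rosales}. The third one extends an argument from \cite{ros-vergasta,ros-souam}. A hypersurface is \emph{of revolution} if it is invariant under the isometries that fix some line through $0$ pointwise.

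\begin{theorem}[Rosales]
\label{th:rosales}
Let $\Sg$ be a connected stable hypersurface in $B$ with $\ptl\Sg\neq\emptyset$.
\begin{itemize}
\item[(i)] If $X$ generates a group of rotations about $0$, then $\escpr{X,N}$ vanishes identically or has at most two nodal domains.
\item[(ii)] If $\Sg$ is of revolution, then it meets its axis and is a closed disk.
\item[(iii)] If $n=2$, the weight is log-concave and $\Sg$ has genus zero, then $\Sg$ is a disk of revolution.
\end{itemize}
Moreover, the interior boundary $\overline{\ptl E\cap B}$ of any minimizer $E$ in a Gaussian ball is a smooth disk of revolution.
\end{theorem}

Recall also that minimizers in $B$ exist for any volume in $(0,V_\psi(B))$, by compactness and lower semicontinuity, and that their interior boundaries are stable when they are smooth.

\section{Stable hypersurfaces for log-concave weights}
\label{sec:stable}

In this section the weight is radial and log-concave. We first estimate the index form on functions that vanish along the boundary. Then we apply the estimate to the support function.

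\subsection{An estimate without volume constraint}
Let $\Sg$ be stable. Any two-dimensional subspace of $H^1(\Sg)$ contains a non-trivial function with mean zero. Therefore
\begin{equation}
\label{eq:indexone}
\indo\text{ is not negative definite on any two-dimensional subspace of }H^1(\Sg).
\end{equation}
The characteristic function $u$ of a component of $\Sg$ satisfies $\indo(u,u)<0$, since the component has non-empty boundary or is not totally geodesic. So, \eqref{eq:indexone} shows that \emph{$\Sg$ is connected}.

For constant weight the next result is the observation of Nunes~\cite{nunes} recalled in the introduction.

\begin{proposition}
\label{prop:dirichlet}
Let $\Sg$ be a stable hypersurface in $B$. Suppose that $\ptl\Sg\neq\emptyset$, or that $\ric_\psi(N,N)$ does not vanish identically. Then
\[
\indo(u,u)\geq-\int_\Sg\mu\,u^2\,da_\psi
\]
for any $u\in H^1(\Sg)$ with $u=0$ along $\ptl\Sg$.
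\end{proposition}

\begin{proof}
We may assume that $\indo(u,u)<0$. For $e\in\rrn$, the function
\[
v:=N_e-\frac{\indo(u,N_e)}{\indo(u,u)}\,u
\]
satisfies $\indo(u,v)=0$. Hence $\indo(v,v)\geq 0$ by \eqref{eq:indexone}, that is,
\begin{equation}
\label{eq:reverse}
\indo(u,u)\,\indo(N_e,N_e)\leq\indo(u,N_e)^2.
\end{equation}
We add these inequalities over an orthonormal basis $\{e_i\}$ of $\rrn$. From \eqref{eq:green}, Lemma~\ref{lem:identities} and the identity $\sum_iN_{e_i}^2=1$ we get
\[
\sum_i\indo(N_{e_i},N_{e_i})=-J,\qquad J:=\int_\Sg\ric_\psi(N,N)\,da_\psi+\frac{L_\psi(\ptl\Sg)}{R}>0.
\]
As $u$ vanishes along $\ptl\Sg$, we also have $\indo(u,N_e)=-\int_\Sg u\ric_\psi(N,e)\,da_\psi$. This expression is linear in $e$, so there is a unit vector $e_0$ with $\sum_i\indo(u,N_{e_i})^2=\indo(u,N_{e_0})^2$. The Cauchy-Schwarz inequality for the non-negative tensor $\ric_\psi$ now gives
\[
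-J\,\indo(u,u)\leq\Big(\int_\Sg u\ric_\psi(N,e_0)\,da_\psi\Big)^2\leq J\int_\Sg u^2\ric_\psi(e_0,e_0)\,da_\psi\leq J\int_\Sg\mu\,u^2\,da_\psi.\qedhere
\]
\end{proof}

\subsection{Geometry and topology of stable hypersurfaces}

\begin{theorem}
\label{th:star}
Let $\Sg$ be a stable hypersurface with $\ptl\Sg\neq\emptyset$ in a ball $B\subset\rrn$ with a radial log-concave weight. Then $\Sg$ is an equatorial disk, or $h$ has no zeros in $\intt(\Sg)$. In the second case the map $p\mapsto p/|p|$ embeds $\intt(\Sg)$ into $\sph^n$. If $\la>0$, then $h>0$ in $\intt(\Sg)$.
\end{theorem}

\begin{proof}
Choose the side $E$ so that $\la\geq 0$. Since $\mu\leq c$, Proposition~\ref{prop:dirichlet} shows that the quadratic form
\[
\mathcal{Q}(u):=\indo(u,u)+\int_\Sg c\,u^2\,da_\psi
\]
is non-negative on the functions vanishing along $\ptl\Sg$. The functions $h^\pm:=\max\{\pm h,0\}$ are of this type. By using \eqref{eq:green} and the equation $(\ele-c)h=-\la$ we obtain
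\begin{equation}
\label{eq:hpm}
\mathcal{Q}(h^\pm)=\pm\la\int_\Sg h^\pm\,da_\psi.
\end{equation}

Suppose that $\la>0$. Then \eqref{eq:hpm} forces $h^-=0$. An interior zero of $h$ would be a minimum, where $(\ele-c)h=\Delta_\Sg h\geq 0$. This is impossible, and so $h>0$ in $\intt(\Sg)$.

Suppose that $\la=0$. Then $h^+$ and $h^-$ minimize $\mathcal{Q}$, so they are non-negative weak solutions of $(\ele-c)u=0$. As $\Sg$ is connected, the strong maximum principle implies that $h$ has no interior zeros or vanishes identically. In the latter case the position vector field is tangent to $\Sg$, so that $\Sg$ is invariant under the contractions about $0$. Being compact and smooth, $\Sg$ contains $0$ and coincides with $T_0\Sg\cap\overline{B}$.

Finally, assume that $h$ has no interior zeros, so that it has a constant sign. Then $0\notin\Sg$, and the rays from $0$ cross $\intt(\Sg)$ transversally, either always entering $E$ or always leaving it. Two consecutive crossings along a ray would be of opposite types. Hence each ray meets $\intt(\Sg)$ at most once, and the radial projection is an injective local diffeomorphism.
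\end{proof}

\begin{theorem}
\label{th:disk}
Let $B\subset\rr^3$ be a ball about $0$ with a radial log-concave weight. Any stable surface $\Sg$ in $B$ with $\ptl\Sg\neq\emptyset$ is a closed disk of revolution about a line through $0$.
\end{theorem}

\begin{proof}
The surface is connected. By Theorem~\ref{th:star} its interior is diffeomorphic to an open subset of $\sph^2$, so it has genus zero. The claim follows from Theorem~\ref{th:rosales}~(iii).
\end{proof}

For the Gaussian weight we also recover two known facts, see \cite{mcgonagle-ross}, \cite{li-xiong} and \cite[Prop.~4.6]{rosales}.

\begin{corollary}
\label{cor:gauss}
A stable hypersurface $\Sg$ in a Gaussian ball has non-empty boundary. If $\la=0$, then it is an equatorial disk.
\end{corollary}

\begin{proof}
If $\ptl\Sg=\emptyset$, Proposition~\ref{prop:dirichlet} with $u=1$ gives $\sg=0$, which is absurd. If $\la=0$, then $\indo(h,h)=-2\int_\Sg h^2\,da_\psi$ by Lemma~\ref{lem:identities}. As $\mu=1$, Proposition~\ref{prop:dirichlet} yields $h=0$, and we apply Theorem~\ref{th:star}.
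\end{proof}

\section{Free boundary disks in Gauss space}
\label{sec:disks}

From now on the weight is the Gaussian one, so that $H_\psi=H+h$. We fix a unit vector $e$ and write $p=te+y$, with $y\perp e$ and $\rho:=|y|$. In this section we study the hypersurfaces of revolution about $\rr e$ which meet the axis and satisfy $H_\psi=\la$.

\subsection{The generating curves}
Let $\gamma(\ell)=(t(\ell),\rho(\ell))$ be a generating curve parameterized by arc length. We write $\dot\gamma=(\sin\va,\cos\va)$ and $N=(\cos\va,-\sin\va)$. The principal curvatures are $\ka_1:=\dot\va$ and, with multiplicity $n-1$, $\ka_2:=\sin\va/\rho$. The normal and tangential components of $\gamma$ are
\[
h=t\cos\va-\rho\sin\va,\qquad w:=t\sin\va+\rho\cos\va.
\]
If $\gamma$ leaves the axis orthogonally at the point $se$, then the equation $H_\psi=\la$ reads
\begin{equation}
\label{eq:ode}
\dot t=\sin\va,\quad\dot\rho=\cos\va,\quad\dot\va=\la-h-(n-1)\frac{\sin\va}{\rho},\qquad(t,\rho,\va)(0)=(s,0,0).
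\end{equation}
The singularity at $\rho=0$ is the usual one for radial elliptic equations. Near the axis $\gamma$ is a graph $t=f(\rho)$, and \eqref{eq:ode} is equivalent to $\rho^{n-1}\sin\va=\int_0^\rho(\la-h)\,z^{n-1}dz$ with $f(0)=s$. The contraction principle provides a unique solution, which is even in $\rho$ and smooth in $(\rho,s,\la)$. Thus $f$, $h$, $\ka_1$ and $\ka_2$ are smooth functions of $(\rho^2,s,\la)$ near the axis.

We put
\[
\eps:=\la-s,\qquad D:=\ka_1-\ka_2=H-n\ka_2.
\]
At $\ell=0$ we have $H=\eps$, $\ka_1=\ka_2=\eps/n$ and $w=0$. Direct differentiation gives
\begin{equation}
\label{eq:basic}
\dot H=-\dot h=\ka_1w,\qquad\dot w=1+\ka_1h,\qquad\dot\ka_2=\frac{D\cos\va}{\rho},\qquad\frac{d}{d\ell}(\rho^nD)=\rho^n\dot H.
\end{equation}

\begin{lemma}
\label{lem:sign}
Suppose that $\eps\neq 0$, and that $\rho>0$ and $w>0$ on $(0,\ell_1]$. Then $\ka_1$, $D$ and $H-\eps$ have the sign of $\eps$ on $(0,\ell_1]$, and $|\ka_1|\geq|\eps|/n$.
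\end{lemma}

\begin{proof}
As long as $\ka_1$ has the sign of $\eps$, so do $H-\eps$ and $D$, by \eqref{eq:basic}. The identity $n\ka_1=H+(n-1)D$ then gives $|\ka_1|\geq|\eps|/n$. Hence $\ka_1$ never vanishes.
\end{proof}

\begin{lemma}
\label{lem:curve}
Let $0<s<\la$. Then $h$ has a first zero $\ell_*>0$ along the solution of \eqref{eq:ode}, and
\[
w>0,\qquad 0<\va<\pi/2,\qquad 0<\ka_2<\ka_1<\la\qquad\text{on }(0,\ell_*].
\]
The function $\rad(s,\la):=|\gamma(\ell_*)|$ is smooth, and
\begin{equation}
\label{eq:length}
\ell_*\leq\rad(s,\la)\leq s+\ell_*,\qquad\ell_*^2\leq 2ns/\eps.
\end{equation}
For fixed $\la$, it tends to $0$ as $s\to 0$ and to $\infty$ as $s\to\la$.
\end{lemma}

\begin{proof}
Let $[0,\ell_*)$ be the maximal interval where the solution exists and satisfies $h>0$, $\ka_1>0$ and $\va<\pi/2$. On this interval $\rho$ increases and $\dot w\geq 1$, so that $w\geq\ell$. Lemma~\ref{lem:sign} gives $\ka_1\geq\eps/n$, and therefore $h\leq s-\eps\ell^2/(2n)$. This bounds $\ell_*$ as claimed. Moreover, $0<\ka_2<\ka_1<H\leq\la$ for $\ell>0$. The solution extends beyond $\ell_*$ because it stays bounded and away from the axis, and these inequalities persist at $\ell_*$ by Lemma~\ref{lem:sign}. We cannot have $\va(\ell_*)=\pi/2$, since this would give $h(\ell_*)=-\rho(\ell_*)<0$. Hence $h(\ell_*)=0$.

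As $\dot h(\ell_*)<0$, both $\ell_*$ and $\rad=w(\ell_*)$ are smooth functions of $(s,\la)$. The bounds for $\rad$ are now clear, and they give the first limit. For $s=\la$ the solution of \eqref{eq:ode} is the half-line $t=\la$, along which $h=\la$. By continuous dependence, $\ell_*\to\infty$ when $s\to\la$.
\end{proof}

Thus, the arc $\gamma([0,\ell_*])$ generates a strictly convex disk which is stationary in the Gaussian ball of radius $\rad(s,\la)$.

\subsection{A pointwise inequality}
We keep the assumption $0<s<\la$. The function $\tau:=|\gamma|^2/2$ satisfies $\dot\tau=w>0$, so we may use it as a parameter. It ranges from $\tau_0:=s^2/2$ to $\tau_*:=\rad^2/2$. For the rest of this section, primes denote derivatives with respect to $\tau$. On the axis we have $d\tau/d(\rho^2)=(1+s\eps/n)/2>0$. Hence $h$, $H$, $\ka_1$ and $\ka_2$ are smooth functions of $(\tau,s,\la)$ up to $\tau=\tau_0$, and also slightly beyond $\tau_*$.

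Since $\rho=w\cos\va-h\sin\va$, we can write
\begin{equation}
\label{eq:G}
G:=\frac{\cos\va}{\rho\,w}=\frac{1+h\ka_2}{w^2},\qquad\text{where }w^2=2\tau-h^2.
\end{equation}
The equations \eqref{eq:basic} become
\begin{equation}
\label{eq:tau}
H'=-h'=\ka_1,\qquad(w^2)'=2(1+h\ka_1),\qquad\ka_2'=DG.
\end{equation}
As $\ka_1=\ka_2=\eps/n$ at $\tau_0$, it follows that
\begin{equation}
\label{eq:asymp}
G=\frac{1}{2(\tau-\tau_0)}+O(1),\qquad s-h=\frac{\eps}{n}(\tau-\tau_0)+O\big((\tau-\tau_0)^2\big)\qquad\text{as }\tau\to\tau_0.
\end{equation}

\begin{lemma}
\label{lem:key}
On the interval $(\tau_0,\tau_*)$ we have
\[
Z:=\frac{2G}{\ka_2}+\frac{1}{h}-\frac{1}{s-h}>0.
\]
\end{lemma}

\begin{proof}
Note that $0<h<s$ on this interval. Let $U:=G/\ka_2$. Then
\begin{equation}
\label{eq:U}
Uw^2=\frac{1}{\ka_2}+h>h.
\end{equation}
Differentiating the equality in \eqref{eq:U} with the help of \eqref{eq:tau}, we get
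\[
w^2U'=-\frac{DU}{\ka_2}-\ka_1-2U(1+h\ka_1).
\]
Here we substitute $1/\ka_2=Uw^2-h$ and $1+h\ka_1=\ka_2Uw^2+hD$. The result is
\[
U'=-(\ka_1+\ka_2)\,U^2-\frac{\ka_1+hDU}{w^2},
\]
and therefore
\[
Z'=-2(\ka_1+\ka_2)\,U^2-\frac{2\ka_1+2hDU}{w^2}+\frac{\ka_1}{h^2}+\frac{\ka_1}{(s-h)^2}.
\]
At a point where $Z\leq 0$ we have $(s-h)^{-2}\geq(2U+1/h)^2$. By \eqref{eq:U} and the inequality $D>0$, this implies
\begin{equation}
\label{eq:Zprime}
Z'\geq 2DU\Big(U-\frac{h}{w^2}\Big)+2\ka_1\Big(\frac{2U}{h}-\frac{1}{w^2}\Big)+\frac{2\ka_1}{h^2}>\frac{2\ka_1}{w^2}.
\end{equation}

Suppose that $Z(\tau_1)\leq 0$ for some $\tau_1$. Then \eqref{eq:Zprime} shows that $Z<0$ on $(\tau_0,\tau_1)$, so that \eqref{eq:Zprime} holds on this whole interval. The function $\ka_1/w^2$ is not integrable near $\tau_0$. Hence $Z\to-\infty$ as $\tau\to\tau_0$. However, by \eqref{eq:asymp} both $2G/\ka_2$ and $1/(s-h)$ are equal to $n/(\eps(\tau-\tau_0))+O(1)$, so $Z$ is bounded near $\tau_0$. This contradiction proves the lemma.
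\end{proof}

\subsection{Dependence on the initial data}
Let $q:=\ka_2/H$. We have $q(\tau_0)=1/n$, and $0<q<1/n$ on $(\tau_0,\tau_*]$. By \eqref{eq:G} and \eqref{eq:tau}, the pair $(H,q)$ solves the closed system
\begin{equation}
\label{eq:system}
H'=H\big(1-(n-1)q\big),\qquad q'=(1-nq)\,G-q\big(1-(n-1)q\big),
\end{equation}
where $G=(1+hHq)/(2\tau-h^2)$ and $h=\la-H$. Letting $\tau\to\tau_0$ and using \eqref{eq:asymp}, we find $q'(\tau_0)=-\frac{n}{2}\,q'(\tau_0)-\frac{1}{n^2}$. Thus $q'(\tau_0)=-2/(n^2(n+2))$.

Given numbers $\de s$ and $\de\la$, we denote by $\de$ the derivative $\de s\,\ptl_s+\de\la\,\ptl_\la$ \emph{with $\tau$ fixed}. By differentiating the identities $H=\la-s$ and $q=1/n$, which hold at $\tau=s^2/2$, we obtain
\begin{equation}
\label{eq:initial}
\de H(\tau_0)=\de\la-\Big(1+\frac{\eps s}{n}\Big)\de s,\qquad\de q(\tau_0)=\frac{2s}{n^2(n+2)}\,\de s.
\end{equation}
Moreover, $\de h=\de\la-\de H$ and
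\[
w^2\,\de G=(\ka_2+2hG)\,\de h+hq\,\de H+hH\,\de q.
\]
Hence the linearization of \eqref{eq:system} on $(\tau_0,\tau_*]$ is
\begin{equation}
\label{eq:linear}
\Big(\frac{\de H}{H}\Big)'=-(n-1)\,\de q,\qquad(\de q)'=a_0\,\de q+a_1\,\de\la-a_2\,\de H,
\end{equation}
where $a_0$ is a continuous function whose expression is not needed, and
\[
a_1:=\frac{1-nq}{w^2}\,(\ka_2+2hG),\qquad a_2:=\frac{1-nq}{w^2}\,(\ka_2+2hG-hq).
\]
Since $H-\eps=s-h$, we have
\[
Ha_2-\eps a_1=\frac{1-nq}{w^2}\,\big\{(\ka_2+2hG)(s-h)-h\ka_2\big\}.
\]
The expression in braces equals $\ka_2\,h\,(s-h)\,Z$ on $(\tau_0,\tau_*)$, and $\ka_2s$ at $\tau_*$. So, Lemma~\ref{lem:key} gives
\begin{equation}
\label{eq:coeff}
Ha_2>\eps a_1,\qquad a_1\geq a_2>0\qquad\text{on }(\tau_0,\tau_*].
\end{equation}

\begin{proposition}
\label{prop:monotone}
For $0<s<\la$ we have $\ptl_s\rad>0$ and $\ptl_\la\rad<0$.
\end{proposition}

\begin{proof}
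Take $\de s<0$ and $\de\la\geq 0$. By \eqref{eq:initial}, at $\tau_0$ we have $\de q<0$ and $\de H/H>\de\la/\eps$. We claim that $\de q<0$ on $[\tau_0,\tau_*]$. Otherwise, let $\tau_1$ be its first zero, so that $(\de q)'(\tau_1)\geq 0$. By \eqref{eq:linear} the quotient $\de H/H$ increases on $[\tau_0,\tau_1]$. Therefore, at $\tau_1$,
\[
(\de q)'=a_1\,\de\la-Ha_2\,\frac{\de H}{H}<\Big(a_1-\frac{Ha_2}{\eps}\Big)\de\la\leq 0
\]
by \eqref{eq:coeff}. This contradiction proves the claim.

It follows that $\de H/H$ increases on $[\tau_0,\tau_*]$. As $H(\tau_0)=\eps$ and $H(\tau_*)=\la$, we get
\[
\de h(\tau_*)\leq\de\la-\frac{\la}{\eps}\,\de H(\tau_0)=-\frac{s}{\eps}\,\de\la+\frac{\la}{\eps}\Big(1+\frac{\eps s}{n}\Big)\de s.
\]
By continuity this inequality also holds for $\de s=0$. Finally, differentiating the equation $h(\tau_*)=0$ gives $\ka_1(\tau_*)\,\rad\,\de\rad=\de h(\tau_*)$. The choices $(\de s,\de\la)=(-1,0)$ and $(0,1)$ complete the proof.
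\end{proof}

Now we fix the radius $R$ of $B$. By Lemma~\ref{lem:curve} and Proposition~\ref{prop:monotone}, for each $\la>0$ there is a unique $s(\la)\in(0,\la)$ such that $\rad(s(\la),\la)=R$. The function $s(\la)$ is smooth and has positive derivative. We denote by $\Sg_\la$ the corresponding stationary disk in $B$, and by $E_\la$ the component of $B\setminus\Sg_\la$ into which $N$ points. We also set $E_0:=B\cap\{t>0\}$.

\begin{proposition}
\label{prop:nested}
The sets $E_\la$ with $\la>0$ are convex, and $\overline{E}_{\la_2}\cap B\subset E_{\la_1}$ whenever $0\leq\la_1<\la_2$. The open disks $\intt(\Sg_\la)$ with $\la>0$ are pairwise disjoint and fill out $E_0$. The map $\la\mapsto V_\psi(E_\la)$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,V_\psi(B)/2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curve}, the generating curve of $\Sg_\la$ is the graph of a positive, increasing and convex function of $\rho$. Extend it by its tangent half-line at $\ell_*$, which is radial and lies outside $B$. Then $E_\la$ is the intersection of $B$ with a convex epigraph contained in $\{t>0\}$.

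Let $\theta$ be the angle between $\gamma$ and $e$, so that $t=r\cos\theta$ and $\rho=r\sin\theta$. Then
\begin{equation}
\label{eq:polar}
h=r\cos(\theta+\va),\quad w=r\sin(\theta+\va),\quad\ka_2=\frac{\sin\va}{r\sin\theta},\quad\theta'=\frac{h}{2\tau\sqrt{2\tau-h^2}}.
\end{equation}
The sphere of radius $r$ about $0$ misses $E_\la$ if $r\leq s(\la)$. If $s(\la)<r<R$, it meets $E_\la$ in the cap of angle $\theta$ about $re$. We take the derivative $\de$ along the family, so that
\[
\de\la=1,\qquad\de s>0,\qquad\de h(\tau_*)=0.
\]
Our aim is to show that $\de\theta<0$ on $(\tau_0,\tau_*]$.

We first prove this at any point $\tau_1\in(\tau_0,\tau_*]$ where $\de h=0$, that is, where $\de H=1$. Suppose that $\de q(\tau_1)<0$. Since $\de q(\tau_0)>0$ by \eqref{eq:initial}, the function $\de q$ has a last zero $\tau_2\in(\tau_0,\tau_1)$. At this point $(\de q)'\leq 0$, so \eqref{eq:linear} and \eqref{eq:coeff} give $\de H(\tau_2)\geq a_1/a_2\geq 1$. On $[\tau_2,\tau_1]$ both $H$ and $\de H/H$ are positive and increasing. Hence $\de H(\tau_1)>1$, a contradiction. So $\de q(\tau_1)\geq 0$, and
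\[
\de\ka_2=H\,\de q+q\,\de H>0\quad\text{at }\tau_1.
\]
On the other hand, the equality $\de h(\tau_1)=0$ and \eqref{eq:polar} imply that $\de\va=-\de\theta$ at $\tau_1$, and then $\de\ka_2=-w\,\de\theta/\rho^2$. We conclude that $\de\theta(\tau_1)<0$.

Next, $\theta^2$ is the product of $\tau-\tau_0$ and a smooth positive function of $(\tau,s,\la)$. As $\de\tau_0=s\,\de s>0$, we have $\de\theta<0$ near $\tau_0$. Suppose that $\de\theta$ has a first zero $\tau_3\leq\tau_*$. The last equation in \eqref{eq:polar} gives $(\de\theta)'=\de h/w^3$, so that $\de h(\tau_3)\geq 0$. Let $\tau_1$ be the first zero of $\de h$ in $[\tau_3,\tau_*]$, which exists because $\de h(\tau_*)=0$. Then $\de\theta$ is non-decreasing on $[\tau_3,\tau_1]$, and so $\de\theta(\tau_1)\geq 0$. This contradicts the previous paragraph. Hence $\de\theta<0$ on $(\tau_0,\tau_*]$.

Since $s(\la)$ increases, the sets $E_\la$ are strictly nested. The normal velocity of the family, which equals $-w\,\de\theta$ off the axis, is positive. Thus $V_\psi(E_\la)$ has negative derivative. When $\la\to 0$ we have $s(\la)\to 0$ and the principal curvatures tend uniformly to zero, so $\Sg_\la$ converges to the equatorial disk. When $\la\to\infty$, the inequality $s(\la)<R$ and \eqref{eq:length} show that $\ell_*\to 0$, so $E_\la$ shrinks to the point $Re$. The remaining assertions follow by continuity.
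\end{proof}

\section{The partitioning problem}
\label{sec:isop}

We complete the family of the previous section by setting $E_{-\la}:=-(B\setminus\overline{E}_\la)$ for $\la>0$. For any $\la\in\rr$ the interior boundary $\Sg_\la$ of $E_\la$ is stationary with $H_\psi=\la$. By Proposition~\ref{prop:nested} the sets $E_\la$ are nested, and $\la\mapsto V_\psi(E_\la)$ is a decreasing homeomorphism from $\rr$ onto $(0,V_\psi(B))$. We can now prove our main result.

\begin{theorem}
\label{th:main}
Let $B\subset\rrn$, $n\geq 2$, be a Gaussian ball of any radius. For each $v\in(0,V_\psi(B))$, the isoperimetric regions of weighted volume $v$ are, up to null sets, the images under rotations about $0$ of the unique set $E_\la$ with $V_\psi(E_\la)=v$. Moreover, for a hypersurface $\Sg$ in $B$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Sg$ is the interior boundary of an isoperimetric region,
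\item[(ii)] $\Sg$ is stable and of revolution,
\item[(iii)] $\Sg$ is the image of some $\Sg_\la$ under a rotation about $0$.
\end{itemize}
If $n=2$, they are also equivalent to
\begin{itemize}
\item[(iv)] $\Sg$ is stable.
\end{itemize}
\end{theorem}

\begin{proof}
The last statement of Theorem~\ref{th:rosales} shows that (i) implies (ii).

Assume (ii), and choose the side $E$ so that $\la\geq 0$. By Corollary~\ref{cor:gauss} we know that $\ptl\Sg\neq\emptyset$, and that $\Sg$ is an equatorial disk if $\la=0$. So, let $\la>0$. By Theorem~\ref{th:star} we have $h>0$ in $\intt(\Sg)$, and by Theorem~\ref{th:rosales}~(ii) the hypersurface is a disk that meets its axis. After a rotation we may suppose that $N=e$ at this point. Then $\Sg$ is generated by a solution $\gamma:[0,\ell_1]\to\rr^2$ of \eqref{eq:ode} with $s=h(0)>0$. Moreover, $\rho>0$ on $(0,\ell_1]$, the first zero of $h$ is $\ell_1$, and $w(\ell_1)=R$.

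Let $y_1$ be one of the coordinates of $y$. The rotation field $X:=t\,\ptl_{y_1}-y_1\,\ptl_t$ satisfies $\escpr{X,N}=-w\,y_1/\rho$. The function $w$ is analytic on $(0,\ell_1]$ and not identically zero. If it vanished at some point of $(0,\ell_1)$, then $\escpr{X,N}$ would have at least four nodal domains, against Theorem~\ref{th:rosales}~(i). Hence $w>0$ on $(0,\ell_1]$.

If $s=\la$, then $\gamma$ is a segment along which $h=\la$. If $s>\la$, then Lemma~\ref{lem:sign} gives $s-h=H-\eps<0$ on $(0,\ell_1]$. Both cases contradict $h(\ell_1)=0$. Thus $0<s<\la$, $\ell_1=\ell_*$ and $\rad(s,\la)=R$. By Proposition~\ref{prop:monotone} we get $s=s(\la)$, so that $\Sg=\Sg_\la$. This proves (iii).

Now take $v\in(0,V_\psi(B))$. By the two implications already proved, any minimizer of volume $v$ is the image under a rotation of some $E_\la$ with $\la\in\rr$, and only one value of $\la$ has the right volume. Since a minimizer of volume $v$ exists, this set $E_\la$ is a minimizer. As $v$ is arbitrary, we obtain the first assertion of the theorem, and also that (iii) implies (i).

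Finally, for $n=2$ the equivalence of (ii) and (iv) follows from Corollary~\ref{cor:gauss} and Theorem~\ref{th:disk}.
\end{proof}

\begin{remarks}
(i). Let $I(v)$ be the least perimeter in $B$ for the volume $v$. The first variation formulas along the family $E_\la$ give $I'(v)=\la$ for $v=V_\psi(E_\la)$. Hence $I$ is $C^1$ on $(0,V_\psi(B))$, and it is smooth with $I''<0$ away from $V_\psi(B)/2$.

(ii). For fixed $\la>0$ we have $s(\la)\to\la$ as $R\to\infty$. So, the minimizers converge locally to the half-spaces $\{t>\la\}$ of the Gaussian isoperimetric theorem.

(iii). The proof of Theorem~\ref{th:disk} uses the Euclidean translations and the vanishing of $h$ along $\ptl\Sg$. It does not cover the other contact angles and metrics allowed in the genus zero theorem of \cite{rosales}. The analysis in Section~\ref{sec:disks} is specific to the Gaussian weight.
\end{remarks}

We end with the exterior problem raised in \cite[Rem.~4.7~(ii)]{rosales}. The proof combines spherical symmetrization with the classical idea of transferring an isoperimetric inequality by a monotone transport map. In our case the map contracts the rays but expands the spheres, and the second effect has to be compensated.

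\begin{theorem}
\label{th:exterior}
Consider the Gaussian weight on $\Om:=\rrn\setminus\overline{B}$, $n\geq 2$. Up to null sets, the isoperimetric regions in $\Om$ of weighted volume $V_\psi(\Om)/2$ are exactly the intersections of $\Om$ with the half-spaces whose boundary contains $0$.
\end{theorem}

\begin{proof}
We normalize the Gaussian measure and the measure of $\sph^n$ to have total mass one. Let $S(v)$ be the perimeter in $\sph^n$ of a cap of measure $v$. Its maximum $S_0$ is attained only at $v=1/2$. Let $m(r)$ be the probability density on $(0,\infty)$ proportional to $r^ne^{-r^2/2}$, and put $M(r):=\int_r^\infty m$. Define a diffeomorphism $T:(0,\infty)\to(R,\infty)$ by $M(T(r))=M(R)\,M(r)$. Then $T(r)>r$. As $m$ is log-concave, the quotient $m/M$ is non-decreasing, and so
\[
T'(r)=\frac{(m/M)(r)}{(m/M)(T(r))}\leq 1.
\]
A half-space through $0$ has perimeter $S_0\int_0^\infty(m/r)\,dr$ in $\rrn$. Its perimeter relative to $\Om$ is
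\[
P_0:=S_0\int_R^\infty\frac{m}{r}\,dr=M(R)\,S_0\int_0^\infty\frac{m}{T}\,dr.
\]

Through polar coordinates we regard sets as subsets of the Riemannian product $(0,\infty)\times\sph^n$. For a set $F$ of locally finite perimeter, let $da$ be the normalized area element of its reduced boundary $\ptl^*F$ in the product metric. Let $\alpha$ and $\beta$ be the lengths of the radial and spherical components of its unit normal. The Gaussian perimeter measure of $F$ is $(\alpha^2+\beta^2/r^2)^{1/2}\,m\,da$. By the coarea formula, the projection of $\beta\,da$ onto $(0,\infty)$ has as density the perimeter in $\sph^n$ of the slice $F_r$.

Take $F\subset\Om$ with finite perimeter and half of the volume of $\Om$. Let $F^*$ be obtained by replacing each slice $F_r$ with the cap about $e$ of the same measure. Spherical symmetrization does not increase the perimeter in any annulus about $0$, see \cite{cps}, and so $P_\psi(F^*,\Om)\leq P_\psi(F,\Om)$. The set $K:=\{(r,\omega):(T(r),\omega)\in F^*\}$ has Gaussian measure $1/2$ in $\rrn$. Its slices are caps, whose measures we denote by $v(r)$. We change variables and use $T'\leq 1$, the triangle inequality, and the Gaussian isoperimetric inequality \cite{borell,sudakov}. This gives
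\begin{align*}
\frac{P_\psi(F^*,\Om)}{M(R)}&=\int_{\ptl^*K}\Big(\frac{\alpha^2}{(T')^2}+\frac{\beta^2}{T^2}\Big)^{1/2}m\,da
\geq\int_{\ptl^*K}\Big\{\Big(\alpha^2+\frac{\beta^2}{r^2}\Big)^{1/2}-\beta\Big(\frac1r-\frac1T\Big)\Big\}\,m\,da\\
&=P_\psi(K,\rrn)-\int_0^\infty\Big(\frac1r-\frac1T\Big)S(v)\,m\,dr\\
&\geq\frac{P_0}{M(R)}+\int_0^\infty\Big(\frac1r-\frac1T\Big)\big(S_0-S(v)\big)\,m\,dr.
\end{align*}
Hence $P_\psi(F,\Om)\geq P_0$. If equality holds, then almost every slice $F_r$ has measure $1/2$. In that case the isoperimetric inequality on $\sph^n$ yields
\[
P_0=\int_{\ptl^*F\cap\Om}\Big(\alpha^2+\frac{\beta^2}{r^2}\Big)^{1/2}m\,da\geq\int_{\ptl^*F\cap\Om}\frac{\beta}{r}\,m\,da\geq S_0\int_R^\infty\frac{m}{r}\,dr=P_0.
\]
Equality in the first inequality means that $\alpha=0$ almost everywhere, so that $F_r$ does not depend on $r$. Equality in the second one means that this slice is a hemisphere.
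\end{proof}

\end{document}
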